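# Survival of the random string among Poisson traps: a short proof with matching bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, Joseph and Mueller bounded the annealed probability that a random string of length $J$ survives until time $T$ among hard or soft Poisson traps in $\mathbb R^d$. Their upper and lower bounds contain different powers of $J$. We give a short elementary proof of their theorems that treats both kinds of traps at once. The proof also closes the gap: it gives the upper bound $2\exp(-c(T/J)^{d/(d+2)})$, which matches their lower bound.

## 1. Introduction

### The model

Let $d\ge1$, $J\ge 1$ and $\mathbb T=\mathbb R/J\mathbb Z$. Write $\|f\|=\sup_{x\in\mathbb T}|f(x)|$. The *random string* is the continuous $\mathbb R^d$-valued solution of
$$
\partial_tu=\tfrac12\partial_x^2u+\dot W,\qquad u(0,\cdot)=u_0,\qquad x\in\mathbb T .
$$
Here $u_0$ is a given continuous function, and the $d$ coordinates of $\dot W$ are independent space-time white noises.

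Let $\eta=\sum_i\delta_{\xi_i}$ be an independent Poisson process on $\mathbb R^d$ with intensity $\nu>0$. Put $V(z)=\sum_iH(z-\xi_i)$, where $H$ is measurable and
$$
\kappa\,\mathbf 1_{B(0,a/2)}\le H\le\infty\cdot\mathbf 1_{B(0,a)}\tag{1}
$$
for some $\kappa\in(0,\infty)$ and $a\in(0,1]$. All balls are closed. Condition (1) covers both the hard obstacles ($H=\infty\cdot\mathbf 1_{B(0,a)}$) and the soft obstacles of [1]. The *annealed survival probability* is
$$
S_T=\mathbb E\exp\Big(-\int_0^T\!\!\int_{\mathbb T}V(u(t,x))\,dx\,dt\Big).
$$

### Previous results

For a Brownian particle, the logarithm of the survival probability is asymptotic to a constant times $-T^{d/(d+2)}$. This is due to Donsker and Varadhan [3]; see also [5].

For the string with $d\ge2$, Athreya, Joseph and Mueller [1, Theorems 1.1 and 1.2] proved the following bounds, with constants independent of $T$ and $J$:
$$
S_T\ge C_1\exp\Big(-C_2\,(T/J)^{\frac d{d+2}}\Big)\qquad\text{for }T\ge C_0J^{2+d/2},\tag{2}
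$$
$$
S_T\le C_3\exp\Big(-\frac{C_4}{J^{\gamma}(1+\log J)}\,(T/J^2)^{\frac d{d+2}}\Big)\qquad\text{for }T>0.\tag{3}
$$
Here $\gamma=0$ for hard obstacles, and $\gamma$ is any number greater than $3$ for soft obstacles.

Their proof of (3) uses large deviations for the Wiener sausage, three interlaced families of stopping times, a Minkowski dimension bound for the string, and further chaining estimates in the soft case. Their proof of (2) uses the independence of the centre of mass and the shape of the string, Gaussian tail bounds for suprema, and a Girsanov transformation.

I know of no other proof or improvement of these bounds. The 2026 sequel [2] applies the same method to large $J$ with $T$ fixed, and still records the mismatch between the powers of $J$ in [1]. In the physics literature, the rate $(T/J)^{1/2}$ was derived in [4] for a related planar model, a Rouse chain with one reactive bead.

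### What is new

**Theorem.** *Assume (1). There are positive constants $c=c(d,\nu,a,\kappa)$ and $C=C(d,\nu)$ such that the following hold for all $J\ge1$ and all continuous $u_0$.*

**(a)** *For every $T>0$,*
$$S_T\le 2\exp\big(-c\,(T/J)^{\frac d{d+2}}\big).$$

**(b)** *For every $T\ge J^{2+d/2}$,*
$$S_T\ge \exp\big(-C\|u_0\|^d-C\,(T/J)^{\frac d{d+2}}\big).$$

Since $J\ge1$, part (a) implies (3) for both kinds of obstacles. It also improves (3) to the order of the lower bound. Both parts include the case $d=1$.

Part (b) is (2) with $C_0=1$ and $C_1=e^{-C\|u_0\|^d}$. The dependence on $u_0$ is implicit in [1], whose proof assumes $\|u_0\|=O((T/J)^{1/(d+2)})$ through its Proposition 2.1. Under that assumption, the first term in our exponent is absorbed by the second. In general it cannot be dropped (Remark 2).

The main contribution is the proof. Throughout, set
$$
r=(T/J)^{1/(d+2)},\qquad \Delta=Jr^2,\qquad\text{so that}\qquad T=r^d\Delta .
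$$
Thus $[0,T]$ consists of about $r^d$ blocks of length $\Delta$, and during one block each point of the string spreads over a distance of order at least $r$. We show that each block costs a constant factor.

* For (a), we observe one point of the string once per block. At most $r^d$ small cubes have been seen before, so each observation finds a new cube with probability at least $1/2$.
* For (b), we ask that the noise in each block be of size $O(r)$, with a sign that pushes the string back towards the origin. For each coordinate this has probability at least $1/4$.

We use no result of [1] and nothing about the Wiener sausage. Apart from the basic properties of the equation recalled below, the only theorem quoted is Kolmogorov's continuity criterion.

The individual devices are standard. Averaging over the traps to obtain a count of visited cells, and confining the path to a trap-free ball, are classical in trapping problems [3, 5]. Blockwise confinement is also used in [1]. We replace its Girsanov step by the familiar symmetry argument that keeps a random walk in an interval, together with a Doeblin minorisation.

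### Basic properties of the equation

The heat kernel on $\mathbb T$ is the probability density
$$
G_t(x)=\frac1J\Big(1+2\sum_{m\ge1}e^{-2\pi^2m^2t/J^2}\cos\frac{2\pi mx}J\Big).\tag{4}
$$
Let $(\mathcal F_t)$ be the filtration of the noise, and write $u(t)=u(t,\cdot)$. The mild form of the equation [6] and the semigroup property give, for $s,t\ge0$,
$$
u(s+t)=G_t*u(s)+N_s(t),\qquad N_s(t,x)=\int_s^{s+t}\!\!\int_{\mathbb T}G_{s+t-\tau}(x-y)\,W(d\tau\,dy).\tag{5}
$$
The field $N_s$ is centred Gaussian with i.i.d. coordinates. It is independent of $\mathcal F_s$, and its law does not depend on $s$.

## 2. The upper bound

Tile $\mathbb R^d$ by half-open cubes of side $h=a/(2\sqrt d)\le 1$. Put
$$
n=\lfloor r^d\rfloor,\qquad \theta=\exp\big(-\nu h^d(1-e^{-\kappa})\big),\qquad q=\frac{1+\theta}2\in\big(\tfrac12,1\big).
$$
We prove that $S_T\le q^n$. Since $q^n\le 2q^{r^d}$, this gives (a) with $c=\log(1/q)$. We may assume $n\ge1$. Then $r\ge1$, and hence $J\Delta\ge1$.

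**Step 1: reduce to $n$ observations.** Since $V\ge0$, $n\Delta\le T$ and $J\Delta\ge1$,
$$
\int_0^T\!\!\int_{\mathbb T}V(u(t,x))\,dx\,dt\ \ge\ \frac1{J\Delta}\int_0^\Delta\!\!\int_{\mathbb T}\ \sum_{k=0}^{n-1}V\big(u(s+k\Delta,x)\big)\,dx\,ds .
$$
The right side is an average over $(s,x)$. Jensen's inequality, which holds trivially when this average is infinite, gives
$$
S_T\le\frac1{J\Delta}\int_0^\Delta\!\!\int_{\mathbb T}\mathbb E\exp\Big(-\sum_{k=0}^{n-1}V\big(u(s+k\Delta,x)\big)\Big)\,dx\,ds .
$$
It therefore suffices to fix $(s,x)$, put $Z_k=u(s+k\Delta,x)$, and show that $\mathbb E\exp(-\sum_{k<n}V(Z_k))\le q^n$.

**Step 2: average over the traps.** Let $U_k$ be the union of the cubes containing $Z_0,\dots,Z_{k-1}$, and let $R_k\le k$ be the number of distinct cubes in this union. Each cube has diameter $a/2$, so (1) gives $V\ge\kappa\,\eta(Q)$ on every cube $Q$. Hence $\sum_{k<n}V(Z_k)\ge\kappa\,\eta(U_n)$.

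Given the string, $\eta(U_n)$ is Poisson with mean $\nu h^dR_n$. Therefore
$$
\mathbb E\exp\Big(-\sum_{k<n}V(Z_k)\Big)\le\mathbb E\,e^{-\kappa\eta(U_n)}=\mathbb E\,\theta^{R_n}.
$$

**Step 3: count new cubes.** Let $1\le k<n$ and condition on $\mathcal F_{s+(k-1)\Delta}$, which determines $U_k$. By (5), $Z_k$ is conditionally Gaussian with covariance $\sigma^2I$. By the Cauchy–Schwarz inequality,
$$
\sigma^2=\int_0^\Delta\!\!\int_{\mathbb T}G_t(y)^2\,dy\,dt\ge\frac\Delta J=r^2 .
$$
So the conditional density of $Z_k$ is at most $(2\pi r^2)^{-d/2}$. The volume of $U_k$ is at most $nh^d\le r^d$, and thus
$$
\mathbb P\big(Z_k\in U_k\mid\mathcal F_{s+(k-1)\Delta}\big)\le(2\pi)^{-d/2}<\tfrac12 .
$$
Since $R_{k+1}=R_k+\mathbf 1\{Z_k\notin U_k\}$, it follows that $\mathbb E\,\theta^{R_{k+1}}\le q\,\mathbb E\,\theta^{R_k}$. Also $\theta^{R_1}=\theta\le q$. Hence $\mathbb E\,\theta^{R_n}\le q^n$, which proves (a). $\qquad\blacksquare$

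## 3. The lower bound

The hypothesis $T\ge J^{2+d/2}$ is equivalent to $r^2\ge J$, that is, to $\Delta\ge J^2$. In particular, $r\ge1$. Let $w_s$ be the first coordinate of $N_s$, and let $w=w_0$. We first bound the noise in a single block.

**Lemma.** *There is an absolute constant $K$ such that, whenever $\Delta\ge J^2$,*
$$\mathbb P\Big(\sup_{t\le\Delta}\|w(t)\|\le Kr\Big)\ge\frac12 .$$

*Proof.* We use the following case of Kolmogorov's criterion [6, Corollary 1.2]. If a continuous real random field $v$ on $[0,1]^2$ satisfies $v(0,0)=0$ and
$$\mathbb E|v(p)-v(p')|^{12}\le A|p-p'|^3\qquad\text{for all }p,p',\tag{6}$$
then $\mathbb E\sup|v|$ is bounded by a constant depending only on $A$.

Take $v(t,x)=w(\Delta t,Jx)/r$, and put $\mu_m=2\pi^2m^2\Delta/J^2\ge2\pi^2m^2$. For $s\le t$ we have $\mathbb E[w(t,x)w(s,y)]=\int_0^sG_{t+s-2\tau}(x-y)\,d\tau$. By (4), this gives
$$
\mathbb E[v(t,x)v(s,y)]=s+\sum_{m\ge1}\frac{e^{-\mu_m(t-s)}-e^{-\mu_m(t+s)}}{\mu_m}\cos\big(2\pi m(x-y)\big).
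$$
For $\delta\ge0$ we have $\sum_{m\ge1}\min(m^{-2},\delta^2)\le\int_0^\infty\min(z^{-2},\delta^2)\,dz=2\delta$. Consequently, for $0\le s\le t\le1$ and $x,y\in[0,1]$,
$$
\begin{aligned}
\mathbb E|v(t,x)-v(t,y)|^2&\le2\sum_{m\ge1}\frac{1-\cos(2\pi m(x-y))}{\mu_m}\\
&\le2\sum_{m\ge1}\min(m^{-2},|x-y|^2)\le4|x-y|,\\[4pt]
\mathbb E|v(t,x)-v(s,x)|^2&=t-s+\sum_{m\ge1}\frac{2(1-e^{-\mu_m(t-s)})-(e^{-\mu_mt}-e^{-\mu_ms})^2}{\mu_m}\\
&\le t-s+2\sum_{m\ge1}\min(m^{-2},t-s)\le5\sqrt{t-s}.
\end{aligned}
$$
Thus $\mathbb E|v(p)-v(p')|^2\le18|p-p'|^{1/2}$ on $[0,1]^2$. The increments are centred Gaussian, so (6) holds with an absolute constant $A$. Markov's inequality for $\sup|v|$ finishes the proof. $\qquad\square$

Put $L=Kr$. For continuous $f:\mathbb T\to\mathbb R$, write $\bar f=J^{-1}\int_{\mathbb T}f$. Call $f$ *good* if
$$|\bar f|\le L\qquad\text{and}\qquad\|f\|\le3L .$$

**Step 1: the heat flow over one block.** Convolution with $G_t$ preserves $\bar f$ and does not increase $\|f\|$. Since $\Delta\ge J^2$, formula (4) gives
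$$JG_\Delta\ge1-2\sum_{m\ge1}e^{-2\pi^2m^2}\ge\tfrac12 .$$
So $G_\Delta$ is the constant $1/(2J)$ plus a nonnegative kernel of mass $1/2$. Hence
$$
\|G_\Delta*f\|\le\tfrac12|\bar f|+\tfrac12\|f\|\le2L\qquad\text{for every good }f.\tag{7}
$$

**Step 2: the sign of the noise.** Let $f_k=w(k\Delta)$ and $g_k=w_{k\Delta}$. By (5), applied with $u_0=0$,
$$w(k\Delta+t)=G_t*f_k+g_k(t).$$
Consider the event
$$
E_k=\Big\{\sup_{t\le\Delta}\|g_k(t)\|\le L\quad\text{and}\quad\overline{f_k}\cdot\overline{g_k(\Delta)}\le0\Big\}\in\mathcal F_{(k+1)\Delta}.
$$
The field $g_k$ is independent of $\mathcal F_{k\Delta}$ and has the same law as $-g_k$. By the Lemma, the first condition has probability at least $1/2$. When it holds, at least one of $g_k$ and $-g_k$ satisfies both conditions. Therefore
$$\mathbb P(E_k\mid\mathcal F_{k\Delta})\ge\tfrac14 .$$

Suppose that $f_k$ is good and $E_k$ occurs. Then:

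* $\|w(k\Delta+t)\|\le3L+L=4L$ for $0\le t\le\Delta$.
* $\|f_{k+1}\|\le2L+L=3L$, by (7).
* $\overline{f_{k+1}}=\overline{f_k}+\overline{g_k(\Delta)}$ lies in $[-L,L]$, because both summands lie in $[-L,L]$ and their product is nonpositive.

In particular, $f_{k+1}$ is good. Since $f_0=0$ is good and $\lceil r^d\rceil\le2r^d$ blocks cover $[0,T]$, induction gives
$$
\mathbb P\Big(\sup_{t\le T}\|w(t)\|\le4Kr\Big)\ge\mathbb P\Big(\bigcap_{k<\lceil r^d\rceil}E_k\Big)\ge16^{-r^d}.\tag{8}
$$

**Step 3: clear a ball of traps.** We have $u(t)=G_t*u_0+N_0(t)$, and the coordinates of $N_0$ are independent copies of $w$. By (8), with probability at least $16^{-dr^d}$ the whole string stays in $B(0,\rho)$ up to time $T$, where
$$\rho=\|u_0\|+4\sqrt d\,Kr .$$
Independently, $B(0,\rho+a)$ contains no Poisson point with probability $\exp(-\nu\omega_d(\rho+a)^d)$, where $\omega_d$ is the volume of the unit ball. When both events occur, $V$ vanishes along the string, by (1). Since $a\le1\le r$,
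$$
S_T\ge16^{-dr^d}\exp\big(-\nu\omega_d(\rho+a)^d\big)\ge\exp\big(-C\|u_0\|^d-Cr^d\big)
$$
for some $C=C(d,\nu)$. This proves (b). $\qquad\blacksquare$

## 4. Remarks

**Remark 1 (the sausage).** Let $\mathscr S_T=\bigcup_{t\le T,\,x\in\mathbb T}B(u(t,x),a)$. Then $\mathbb E\,e^{-\nu|\mathscr S_T|}=\mathbb P(\eta(\mathscr S_T)=0)$. The event on the right implies survival among hard obstacles, and it contains the event constructed in Section 3. So both bounds of the Theorem also hold for $\mathbb E\,e^{-\nu|\mathscr S_T|}$. This recovers and sharpens the sausage estimates of [1].

**Remark 2 (the initial profile).** The term $\|u_0\|^d$ in (b) is necessary. Given $M>0$, choose a closed curve $u_0$ in $B(0,M)$ that passes at distance less than $a$ from every point of that ball. By continuity of $u$, any hard trap centred in $B(0,M)$ kills the string. Hence $S_T\le e^{-\nu\omega_dM^d}$ for every $T>0$.
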